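\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\mathscr{L}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vr}{\varrho}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dv}{div}

\title[Subellipticity, continuity and the Harnack inequality]{Subellipticity, continuity and the Harnack inequality for nonsmooth vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

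\begin{document}

\begin{abstract}
We determine in which dimensions a subelliptic estimate for a system of Lipschitz vector fields implies the De Giorgi--Nash theorem. In the plane it always does. In every dimension $n\ge 3$ it does not, even if the vector fields are diagonal and have any prescribed finite number of derivatives, and the coefficient is scalar, continuous and as close to $1$ as we please. For the operators $\La$ that we construct, continuity of solutions and the scale invariant Harnack inequality also fail for all the fractional powers $(-\La)^s$ and $(\p_t-\La)^s$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorems of De Giorgi, Nash and Moser, weak solutions of uniformly elliptic equations in divergence form are H\"older continuous, and the nonnegative ones satisfy the Harnack inequality. The non-Euclidean version of this theory concerns the equation
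\begin{equation}\label{eq}
\La u \overset{def}{=} -\sum_{i,j=1}^N X_i^\star(a_{ij}X_ju)=0,
\end{equation}
where $X=(X_1,\dots,X_N)$ is a system of vector fields in $\R^n$ and $(a_{ij})$ is symmetric, measurable, bounded and uniformly positive definite. The system is \emph{subelliptic} if for every compact set there are $\epsilon,C>0$ such that
\begin{equation}\label{sub}
\|v\|_{H^\epsilon}\le C\left(\|Xv\|_{L^2}+\|v\|_{L^2}\right)
\end{equation}
for all smooth $v$ supported in that set. For $C^\infty$ vector fields nothing else is needed. By the work of Fefferman and Phong \cite{FP}, \eqref{sub} is then equivalent to the \emph{containment condition}, which asks that a control ball of radius $r$ contain a Euclidean ball of radius $cr^{1/\epsilon}$. It is also equivalent to H\"ormander's condition \cite{Hor}. The doubling property \cite{NSW} and the Poincar\'e inequality \cite{J} follow, and with them the Harnack inequality and H\"older continuity, see \cite{Gry,Sa}. From the same two properties Banerjee, Garofalo, Munive and Nhieu \cite{BGMN} derived the Harnack inequality for the nonlocal operators $(-\La)^s$ and $(\p_t-\La)^s$ associated with a subelliptic sub-Laplacian.

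Both \eqref{eq} and \eqref{sub} make sense for Lipschitz vector fields, and this setting has been studied since the work of Franchi and Lanconelli \cite{FL}. One line of research takes doubling and the Poincar\'e inequality as hypotheses, see \cite{GN,HK}. Another proves them for H\"ormander systems of step $r$ whose smoothness is high compared with $r$: the class $C^{r-1,1}$ in \cite{BBP}, and a subclass of $C^{r-2,1}$ in \cite{MM}. The closest work to ours is the memoir of Sawyer and Wheeden \cite{SW}. They obtain H\"older continuity from the containment condition together with doubling, Sobolev and Poincar\'e inequalities. For diagonal vector fields they obtain it from a flag condition together with a reverse H\"older condition on the coefficients. These results leave open the basic question: \emph{does subellipticity alone imply that weak solutions of \eqref{eq} are continuous?}

We answer this question in every dimension. For $n\ge3$ write the points of $\R^n$ as $(x,y)\in\R^{n-1}\times\R$, and let
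\begin{equation}\label{Y}
Y=(\p_{x_1},\dots,\p_{x_{n-1}})\quad\text{if } n\ge4,\qquad\qquad Y=(\p_{x_1},\,x_1\p_{x_2})\quad\text{if } n=3.
\end{equation}
We consider the diagonal system and the operator
\begin{equation}\label{X}
X=\big(Y,\ \la(x)\p_y\big),\qquad \la(x)=x_1^m+b(x),\qquad \La=\sum_{i=1}^nX_i(aX_i),
\end{equation}
where $b\ge0$ vanishes for $x_1\le0$. Since $|\la|\ge|x_1|^m$, this system dominates the polynomial H\"ormander system $(Y,x_1^m\p_y)$. It therefore satisfies both \eqref{sub} and the containment condition with $\epsilon=1/(m+1)$. Here is our main result.

\begin{theorem}\label{main}
Let $n\ge3$ and $0<a_0<1$. Let $m\ge2$ be an integer, with $m\ge3$ if $n=3$. There exist a compactly supported function $b$ as above and a function $a\in C(\R^n)\cap C^\infty(\R^n\setminus\{0\})$, with $a_0\le a\le1$, such that:
\begin{itemize}
\item[(i)] $b\in C^\kappa$ for every $\kappa<m$ if $n\ge4$, and for every $\kappa<m/2$ if $n=3$;
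\item[(ii)] near the origin the equation $\La u=0$ has a bounded weak solution whose essential oscillation on every neighbourhood of the origin is at least $1/2$.
\end{itemize}
\end{theorem}

As $m$ is arbitrary, no finite amount of smoothness can replace the $C^\infty$ hypothesis in the classical theory. For $n\ge4$ the range of $\kappa$ is optimal. Indeed, if $b\in C^{m-1,1}$ then $b\le C|x_1|^m$, so that $\La$ has the form \eqref{eq} for the smooth system $(Y,x_1^m\p_y)$, and all solutions are H\"older continuous.

Passing to fractional powers does not help. As in \cite{BGMN}, we write $\cH=\p_t-\La$, and we denote by $W^{2s}$ and $H^{2s}$ the domains of $(-\La)^s$ in $L^2(\R^n)$ and of $\cH^s$ in $L^2(\R^{n+1})$.

\begin{theorem}\label{frac}
Let $\La$ be the operator constructed for Theorem \ref{main}, and let $0<s<1$ and $\delta>0$. There exist a Euclidean ball $B$ centred at the origin and a bounded function $w\in H^{2s}$, with $w\ge0$ in $\R^{n+1}$ and $\cH^sw=0$ in $B\times(-1,1)$, such that
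\begin{equation}\label{fail}
\esssup_{O\times I}w\ge\tfrac12,\qquad \essinf_{O\times I}w\le3\delta
\end{equation}
for every neighbourhood $O$ of the origin and every open interval $I\subset(-1,1)$. The same holds, without the variable $t$, for $(-\La)^s$ and $W^{2s}$.
\end{theorem}

Thus the Harnack inequalities of \cite{BGMN} fail for these operators, and no choice of balls or of time scale can restore them. In the plane the answer to our question is the opposite one.

\begin{theorem}\label{plane}
Let $X$ be a subelliptic system of locally Lipschitz vector fields in an open subset of $\R^2$. Then every weak solution of \eqref{eq} is locally H\"older continuous.
\end{theorem}

No doubling, Poincar\'e or reverse H\"older condition is assumed here, and the vector fields need not be diagonal.

Discontinuous solutions were previously known for non-uniformly elliptic equations whose eigenvalues satisfy only integrability conditions \cite{FSS,Z,Gu}, and for infinitely degenerate equations \cite{KRSS}. To our knowledge none of these examples comes from a subelliptic system of Lipschitz vector fields. In the plane, continuity for a class of infinitely degenerate equations is proved in \cite{KS}.

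The idea behind Theorem \ref{main} is to use $y$ as a memory. The function $b$ is a sum of thin spikes accumulating at $x=0$. When $a\equiv1$, the diffusion leaving the origin meets the top of the $k$-th spike with probability about $1/R_k$. This happens often enough to keep it outside a cusp $|y|\le |x|^{m+1-o(1)}$. For a path inside the cusp, the size of $|y|$ records how close it has come to the nearest spike. A coefficient that reads this record lowers the probability to about $R_k^{-1-\beta_k}$, which is summable, and so such a path stays in the cusp. There are therefore two distinct ways of leaving the origin. The general principle, that a bounded change of coefficients can make a process remember where it started, goes back to Lyons' work \cite{Ly} on the instability of the Liouville property; see also \cite{Be}, and \cite{BBCK} for a related nonlocal example. The change of homogeneity produced by an angular coefficient is classical \cite{Me,PS}. The proof of Theorem \ref{plane} combines a barrier estimate in strips with two familiar devices: the Courant--Lebesgue choice of good lines, and the choice of scales at which a function of polynomial growth is doubling.

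The paper is arranged as follows. Section \ref{pl} fixes the notation and collects the facts that we need about the system \eqref{X}. In Section \ref{con} we construct $a$ and $b$ and prove Theorem \ref{main}. Section \ref{nl} treats the fractional powers. Section \ref{2d}, which is independent of Sections \ref{con} and \ref{nl}, contains the proof of Theorem \ref{plane}.

\section{Preliminaries}\label{pl}

A weak solution of \eqref{eq} is a function $u$ which locally belongs to the closure of the Lipschitz functions in the norm $\|v\|_{L^2}+\|Xv\|_{L^2}$, and which satisfies $\sum\int a_{ij}X_ju\,X_i\phi=0$ for all compactly supported Lipschitz $\phi$. Sub- and supersolutions are defined in the usual way. The system \eqref{X} contains $\p_{x_1}$, so the weak comparison principle holds for it on bounded open sets.

Let $\Delta_Y=\sum Y_i^2$. We define a gauge $\vr$, dilations $\delta_r$, a dimension $q$ and a function $U$ on $\R^{n-1}$ by
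\begin{align*}
n\ge4:&\quad \vr=|x|,&&\delta_rx=rx,&&q=n-1,&&U=(1+|x|^2)^{\frac{2-q}2};\\
n=3:&\quad \vr=(x_1^4+4x_2^2)^{\frac14},&&\delta_rx=(rx_1,r^2x_2),&&q=3,&&U=\big((1+x_1^2)^2+4x_2^2\big)^{-\frac14}.
\end{align*}
A direct computation gives
\begin{equation}\label{base}
|x_1|\le\vr,\qquad |Y\vr|\le1,\qquad \Delta_Y\vr^{2-q}=0\ \ (x\ne0),\qquad 0<U\le1,\qquad \Delta_YU<0 .
\end{equation}
Let $e_1=(1,0,\dots,0)$.

\begin{lemma}\label{G}
There is a smooth function $G>0$ on $\R^{n-1}\setminus\{e_1\}$, with $\Delta_YG=0$, which tends to $\infty$ at $e_1$ and to $0$ at infinity, and has the following properties. The set $\{G\ge\frac12\}$ is contained in $\{x_1>\frac12,\ \vr<2\}$, and $|YG|\ge c>0$ on it. For $R\ge1$, the derivatives of order at most $j$ of $G$ and of $|YG|$ are bounded by $\exp(C_jR)$ on $\{\frac12\le G\le R\}$.
\end{lemma}

\begin{proof}
If $n\ge4$ take a small multiple of $|x-e_1|^{2-q}$. If $n=3$ take a small multiple of
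\[
\int_\R\Big[\big((x_1-1)^2+\xi^2\big)^2+4\big(2x_2-(x_1+1)\xi\big)^2\Big]^{-1/2}d\xi .
\]
Up to a constant, the integrand is Folland's fundamental solution \cite{Fo} of the Heisenberg sub-Laplacian $\p_{x_1}^2+(\p_\xi+x_1\p_{x_2})^2$ with pole at $x=e_1$, $\xi=0$. Hence $G$ is a multiple of a fundamental solution of $\Delta_Y$ with pole at $e_1$. Rescaling $\xi$ shows that $G=O(\vr^{-1})$ at infinity.

Near $e_1$ the operator $\Delta_Y$ is elliptic with analytic coefficients. By Hadamard's representation of the fundamental solution, $G=g_1\log(1/\mathsf d)+g_2$ there, where $\mathsf d$ is the Riemannian distance from $e_1$, the functions $g_1,g_2$ are smooth, and $g_1(e_1)>0$. Thus, near $e_1$, we have $G\asymp\log(1/|x-e_1|)$ and $|YG|\asymp|x-e_1|^{-1}$, and the derivatives of $G$ of order $j\geq 1$ are $O(|x-e_1|^{-j})$. The claims follow.
\end{proof}

Now let $X$ be as in \eqref{X}, with $\frac12\le a\le1$. We also denote by $\La$ the generator of the closure of the form $\int a|Xv|^2$, $v\in C_0^\infty(\R^n)$, and by $P_\tau$ its semigroup. Put $Q=q+m+1$, so that $Q>4$. The system $(Y,x_1^m\p_y)$ satisfies the Sobolev inequality with exponent $2Q/(Q-2)$, locally by \cite{CDG} and then globally by homogeneity. Hence so does $X$, and by \cite[Theorem 2.4.2]{Da} we have
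\begin{equation}\label{ultra}
\|P_\tau\|_{L^1\to L^\infty}\le C\tau^{-Q/2},\qquad \|P_\tau\|_{L^1\to L^2}\le C\tau^{-Q/4}.
\end{equation}
The operator $-\cH$ generates the semigroup $P^{\cH}_\tau v(\cdot,t)=P_\tau v(\cdot,t-\tau)$. For $v\in\operatorname{Dom}(\cH)$ Balakrishnan's formula reads
\begin{equation}\label{bal}
\cH^sv=\frac{s}{\Gamma(1-s)}\int_0^\infty\tau^{-1-s}\big(v-P_\tau^{\cH}v\big)\,d\tau .
\end{equation}
For $v\in H^{2s}$ it holds as an improper integral in $L^2$. If $F$ is bounded with compact support and $0<s\le1$, then by \eqref{ultra} the potential
\begin{equation}\label{pot}
\cH^{-s}F=\frac1{\Gamma(s)}\int_0^\infty\tau^{s-1}P^{\cH}_\tau F\,d\tau
\end{equation}
converges in $L^2\cap L^\infty$, belongs to the domain of $\cH^s$, and satisfies $\cH^s\cH^{-s}F=F$. The same statements hold for $-\La$ and $P_\tau$.

\section{Construction of a discontinuous solution}\label{con}

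\subsection{The coefficients}
In this section $k_0$ is a large integer, and the constants $C,c$ depend neither on $k$ nor on $k_0$. We set
\begin{gather*}
r_k=(k!)^{-4},\qquad \rho_k=k^{-2}r_k,\qquad \ell_k=k\,r_k^{m+1},\\
R_k=\frac{k}{(\log k)^3},\qquad \ve_k=\frac1{\sqrt{\log k}},\qquad \nu_k=\Big\lceil\frac k{\log k}\Big\rceil,\qquad H_k=\ell_{k-\nu_k}.
\end{gather*}
Note that $r_{k+1}\le k^{-2}\rho_k$ and $\ell_{k-1}\ge k^7\ell_k$. Let $G_k=G\circ\delta_{1/\rho_k}$. By Lemma \ref{G},
\begin{equation}\label{Dk}
x_1>0,\qquad \rho_k/2<\vr<2\rho_k,\qquad |YG_k|\ge c/\rho_k\qquad\text{on }\{G_k\ge\tfrac12\}.
\end{equation}
In particular these sets are pairwise disjoint.

Fix a smooth even function $\sigma$ on $[-\frac\pi2,\frac\pi2]$, nonincreasing on $[0,\frac\pi2]$, with $\sigma(0)=1$ and $\sigma=0$ on $[\frac\pi4,\frac\pi2]$. Choose cut-off functions $\chi_k\in C_0^\infty(1,2R_k)$ and $\chi_k^*\in C_0^\infty(4R_k,7R_k)$, equal to $1$ on $[2,R_k]$ and on $[5R_k,6R_k]$ respectively. We take them with values in $[0,1]$ and with derivatives of each order bounded uniformly in $k$. Define
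\begin{align}
b&=\sum_{k\ge k_0}b_k,\qquad b_k=|YG_k|\,\big(\ell_k\chi_k(G_k)+H_k\chi_k^*(G_k)\big),\label{b}\\
a&=1-\sum_{k\ge k_0}\ve_k\,\chi_k(G_k)\,\sigma\Big(\arctan\frac{y/\ell_k}{G_k+1}\Big).\label{a}
\end{align}
The $k$-th term in \eqref{a} is supported in
\[
Z_k=\{1\le G_k\le2R_k,\ |y|\le3R_k\ell_k\}.
\]
These sets shrink to the origin and $\ve_k\to0$. Hence $a$ is continuous and is smooth off the origin. Moreover $\max\{a_0,\frac34\}\le a\le1$ if $k_0$ is large.

\begin{lemma}\label{smooth}
The function $b$ has the regularity stated in Theorem \ref{main}\,{\rm(i)}.
\end{lemma}

\begin{proof}
Let $\iota=1$ if $n\ge4$ and $\iota=2$ if $n=3$. Since $\ell_k\le H_k$, Lemma \ref{G} gives $\|b_k\|_{C^j}\le\exp(C_jk)H_k\rho_k^{-1-\iota j}$. As $\log(1/r_k)\sim4k\log k$ and $\nu_k=o(k)$, we have
\[
\exp(C_jk)=r_k^{-o(1)},\qquad \rho_k=r_k^{1+o(1)},\qquad H_k=r_k^{m+1-o(1)}.
\]
By interpolation $\|b_k\|_{C^\kappa}\le r_k^{m-\iota\kappa-o(1)}$, which is summable when $\iota\kappa<m$.
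\end{proof}

\subsection{A barrier inside the cusp}
Let $(\tau,\theta)$, with $|\theta|\le\frac\pi2$, be polar coordinates in a half-plane.

\begin{lemma}\label{half}
There are $\gamma>0$ and a smooth function $\omega$ such that, for all small $\ve>0$, the function $W_0=\tau^{1+\gamma\ve}(\cos\theta+\ve\omega(\theta))$ satisfies
\[
W_0\ge c\,\ve\,\tau^{1+\gamma\ve},\qquad \dv\big((1-\ve\sigma(\theta))\nabla W_0\big)\le-\tfrac12\gamma\ve\,\tau^{\gamma\ve-1}.
\]
\end{lemma}

\begin{proof}
Let $4\gamma=-\int_0^{\pi/2}\sigma'\sin\theta\cos\theta\,d\theta>0$, and let $\omega$ solve
\[
\omega''+\omega=-\sigma'\sin\theta-3\gamma,\qquad \omega(0)=\omega'(0)=0.
\]
Then $\omega$ is even, and $\omega(\frac\pi2)=\int_0^{\pi/2}(-\sigma'\sin\theta-3\gamma)\cos\theta\,d\theta=\gamma$. So $\phi=\cos\theta+\ve\omega\ge c\ve$ for small $\ve$. The divergence in the statement equals $\tau^{\gamma\ve-1}$ times
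\[
((1-\ve\sigma)\phi')'+(1+\gamma\ve)^2(1-\ve\sigma)\phi=\ve\big(\omega''+\omega+\sigma'\sin\theta+2\gamma\cos\theta\big)+O(\ve^2),
\]
which is at most $-\gamma\ve+O(\ve^2)$.
\end{proof}

The cusp is represented by the sets $\Gamma_k=\{\vr=r_k,\ |y|\le\ell_{k-1}\}$.

\begin{proposition}\label{inside}
Let $k_0$ be large, and let $u\ge0$ be a continuous supersolution for $\La$ in $\{x\ne0\}$. If $u\ge1$ on $\Gamma_{k_0}$, then $u\ge\frac34$ on $\Gamma_k$ for every $k\ge k_0$.
\end{proposition}

\begin{proof}
Fix $k\ge k_0$ and consider the bounded open set
\[
\Om_k=\{4\rho_{k+1}<\vr<r_k,\ \ G_k<R_k,\ \ |y|<R_k\ell_k\},
\]
which contains $\Gamma_{k+1}$. In $\Om_k$ only the $k$-th terms of \eqref{b} and \eqref{a} are present, and $\chi_k^*(G_k)=0$. Put
\[
g=G_k(x),\qquad \eta=y/\ell_k,\qquad (g+1,\eta)=(\tau\cos\theta,\tau\sin\theta),
\]
so that $\tau\ge1$. Let $W_0$ be as in Lemma \ref{half} with $\ve=\ve_k$, and let $\beta=\gamma\ve_k$. For a constant $K$ to be chosen, define
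\[
W=W_0+K\big(4-(2-g)_+^2\big),\qquad S=1-\frac{x_1^2}{r_k^2}+k^2\Big(\frac{4\rho_{k+1}}{\vr}\Big)^{q-2}.
\]
Both functions are nonnegative and of class $C^{1,1}$ in $\overline\Om_k$. We claim that $\La(W+S)\le0$ in $\Om_k$.

Since $a$ and $W$ are functions of $(g,\eta)$ and $\Delta_YG_k=0$, we have
\begin{equation}\label{LW}
\La W=|YG_k|^2\,\p_g(a\,\p_gW)+\Big(\chi_k(g)|YG_k|+\frac{x_1^m}{\ell_k}\Big)^2\p_\eta(a\,\p_\eta W_0).
\end{equation}
In $\Om_k$ the product $\chi_k'(g)\sigma(\theta)$ vanishes unless $\tau\le5$. Hence $|\p_ga|+|\p_\eta a|\le C\ve_k/\tau$, and
\[
|\p_g(a\,\p_gW_0)|+|\p_\eta(a\,\p_\eta W_0)|\le C\tau^{\beta-1}.
\]
Next, $|x_1|^m/\ell_k\le(kr_k)^{-1}$, and by \eqref{Dk} this is at most $Ck^{-3}|YG_k|$ where $g\ge1$. On the same set $|YS|\le Ck^{-2}/\rho_k\le Ck^{-2}|YG_k|$, because $\rho_{k+1}\le k^{-4}\rho_k$. Since $\Delta_YS=-2r_k^{-2}$, we obtain
\begin{equation}\label{LS}
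\La S=a\Delta_YS+Ya\cdot YS\le-r_k^{-2}+Ck^{-2}\tau^{-1}|YG_k|^2\,\one_{\{g\ge1\}}.
\end{equation}
Where $g>2$ we have $\chi_k=1$ and $a=1-\ve_k\sigma(\theta)$, so Lemma \ref{half} applies. Where $g<2$, the term containing $K$ contributes $2K\p_g(a(2-g))\le-K$ to $\p_g(a\p_gW)$. From \eqref{LW} and \eqref{LS} we thus find
\[
\La(W+S)\le
\begin{cases}
|YG_k|^2\,\tau^{\beta-1}\big(Ck^{-2}-\frac12\gamma\ve_k\big)&\text{if } g>2,\\
|YG_k|^2\,(C-K)&\text{if } 1\le g<2,\\
|YG_k|^2\,(C-K)+(Ck^{-2}-1)r_k^{-2}&\text{if } g<1,
\end{cases}
\]
with $C$ independent of $K$. Taking $K=C$ and $k_0$ large proves the claim.

On $\Gamma_{k+1}$ we have $g<1$, $|\eta|\le1$ and $S\le5$, so $W+S\le C$ there. At a point of $\p\Om_k\setminus\Gamma_k$ there are two possibilities. Either $\vr=4\rho_{k+1}$, and then $S\ge k^2$, or $\tau\ge R_k$, and then $W\ge c\ve_kR_k^{1+\beta}$. Since $R_k^\beta\ge\exp(\frac\gamma2\sqrt{\log k})$, in both cases $W+S\ge k(\log k)^2$.

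Let $u_k=\min\{1,\min_{\Gamma_k}u\}$. The comparison principle gives
\[
u\ge u_k-\frac{W+S}{k(\log k)^2}\quad\text{in }\Om_k,\qquad\text{and so}\qquad u_{k+1}\ge u_k-\frac{C}{k(\log k)^2}.
\]
For large $k_0$ the sum of these losses is less than $\frac14$.
\end{proof}

\subsection{The diffusion outside the cusp}
Write $r=r_{k_0}$, and let
\[
Z_*=\{r/3\le\vr\le3r,\ |y|\le3\ell_{k_0-1}\},\qquad Z=Z_*\cup\bigcup_{k\ge k_0}Z_k .
\]
Note that $a=1$ and $b=0$ where $\vr\ge r/4$. Outside $Z$ the operator $\La$ coincides with $\La_0=\Delta_Y+\la^2\p_y^2$.

Let $(x_t,y_t)$ be the diffusion generated by $\La_0$, started at a point $(x,y)$ with $x\ne0$. The process $x_t$ is generated by $\Delta_Y$. Given its whole path, $y_t$ is Gaussian with mean $y$ and variance $2A_t$, where
\[
A_t=\int_0^t\la(x_{t'})^2dt'.
\]
By \eqref{base}, $\vr(x_t)^{2-q}$ is a positive local martingale, and so it is almost surely bounded and convergent. The first coordinate of $x_t$ is a Brownian motion. It follows that $x_t$ never hits $0$ and that $\vr(x_t)\to\infty$. Let $T_j$ be the first time at which $\vr(x_t)=r_j$.

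\begin{lemma}\label{kick}
If $j\ge k_0$ and $\vr(x)=r_{j+1}$, then $A_{T_j}\ge H_j^2$ with probability at least $c/R_j$.
\end{lemma}

\begin{proof}
The process $G_j(x_t)$ is a Brownian motion run with the clock $2\int|YG_j|^2dt$. For large $k_0$ it starts above $\frac34G(0)$, and at time $T_j$ it is below $\frac12G(0)$. With probability at least $c/R_j$ it reaches $\frac{11}2R_j$ before $\frac12G(0)$, and hence before time $T_j$. Given this, with probability at least $\frac12$ the clock advances by $2$ before the process leaves $(5R_j,6R_j)$. During that time $\la\ge H_j|YG_j|$.
\end{proof}

\begin{proposition}\label{outside}
There is a sequence of points of $\{x\ne0\}$, tending to the origin, from each of which the probability of ever hitting $Z$ is at most $Ck_0^{-4}$.
\end{proposition}

\begin{proof}
Let $\pi_k(x,y)$ be the probability of hitting $Z_k$. In this proof we enlarge $Z_{k_0}$ to include $Z_*$. We first find smooth functions $0\le\psi_k\le1$, equal to $1$ on $Z_k$ and supported in $\{\vr>r_{k+1},\ |y|\le\ell_{k-1}\}$, and functions $F_k(x)\geq 0$ vanishing for $\vr\le r_{k+1}$, such that
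\begin{equation}\label{Fk}
|\La_0\psi_k|\le F_k(x),\qquad \sup_x\ \E_x\int_0^\infty F_k(x_t)\,dt\le Ck^2 .
\end{equation}
Take for $\psi_k$ the product of a cut-off function of $G_k$, supported in $(\frac12,3R_k)$, and a cut-off function of $y/(R_k\ell_k)$. On its support $0\le\la\le2\ell_k|YG_k|$, so we may take $F_k=C|YG_k|^2\one_{\{1/2\le G_k\le3R_k\}}$. The second bound in \eqref{Fk} follows from It\^o's formula for $h(G_k)$, where $h$ is smooth and convex on $[0,\infty)$, $h''\ge1$ on $[0,3R_k]$, $h=0$ on $[4R_k,\infty)$ and $0\le h\le CR_k^2$. When $k=k_0$ we add to $\psi_k$ a cut-off function of $(\vr/r,\,y/\ell_{k_0-1})$ for $Z_*$. This adds $Cr^{-2}\one_{\{r/4\le\vr\le4r\}}$ to $F_k$, a term which is handled by It\^o's formula for $U\circ\delta_{1/r}$.

Dynkin's formula now gives
\begin{equation}\label{dyn}
\pi_k(x,y)\le\psi_k(x,y)+\E_{(x,y)}\int_0^\infty F_k(x_t)\one_{\{|y_t|\le\ell_{k-1}\}}\,dt .
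\end{equation}
Integrating in $y$, we find
\begin{equation}\label{av}
\int_\R\pi_k(x,y)\,dy\le Ck^2\ell_{k-1}\qquad\text{for every }x\ne0 .
\end{equation}

Suppose next that $\vr(x)\le r_{2k}$. Then $\psi_k(x,y)=0$, and the integrand in \eqref{dyn} vanishes for $t\le T_{k+1}$. We condition on the path of $x_t$, and then use the strong Markov property at $T_{k+1}$ together with \eqref{Fk}. The result is
\[
\pi_k(x,y)\le Ck^2\,\E_x\min\big\{1,\ \ell_{k-1}A_{T_{k+1}}^{-1/2}\big\}.
\]
For $k<j\le k+\nu_k/2$ we have $H_j\ge\ell_{k-2}\ge(k-1)^7\ell_{k-1}$. By Lemma \ref{kick} and the strong Markov property, the probability that $A_{T_{k+1}}^{1/2}<(k-1)^7\ell_{k-1}$ is at most
\[
\prod_{k<j\le k+\nu_k/2}\Big(1-\frac c{R_j}\Big)\le\exp\big(-c'(\log k)^2\big).
\]
Therefore
\begin{equation}\label{pt}
\pi_k(x,y)\le Ck^{-5}\qquad\text{if }0<\vr(x)\le r_{2k}.
\end{equation}

Finally, let $\vr(x)=r_{2J}$. Using \eqref{pt} for $k\le J$ and \eqref{av} for $k>J$, we see that the average of $\sum_k\pi_k(x,y)$ over $|y|<1/J$ is at most
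\[
Ck_0^{-4}+CJ\sum_{k>J}k^2\ell_{k-1}.
\]
The last term tends to $0$ as $J\to\infty$, and the proposition follows.
\end{proof}

We can now put the two estimates together.

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Lemma \ref{smooth}. To prove (ii), choose a cut-off function $\psi$ of $(\vr/r,\,y/\ell_{k_0-1})$ which equals $1$ on $\Gamma_{k_0}$ and is supported in the interior of $Z_*$. Then $|\La\psi|\le Cr^{-2}$. Choose $f\in C_0^\infty$, supported in $Z_*$, with $|\La\psi|\le f\le Cr^{-2}$, and let
\begin{equation}\label{u}
u=(-\La)^{-1}f .
\end{equation}
Then $u\in\operatorname{Dom}(\La)\cap L^\infty$, $u\ge\psi$, and $\La u=0$ weakly in $\{\vr<r/3\}$. In $\{x\ne0\}$ the coefficients are smooth and $X$ satisfies H\"ormander's condition, so $u$ is smooth there by \cite{Hor}. Proposition \ref{inside} gives
\begin{equation}\label{big}
u\ge\tfrac34\quad\text{on }\Gamma_k,\qquad k\ge k_0 .
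\end{equation}

We next bound $u$ independently of $k_0$. By \eqref{base} the function $\Theta=\min\{U+\vr^{2-q},\,4^{q-2}\}$ is a supersolution for $\Delta_Y$. It is constant for $\vr\le\frac14$, and it satisfies $-\Delta_Y\Theta\ge c$ for $\frac13<\vr<3$. Since $a=1$ for $\vr\ge r/4$, it follows that $-\La(C\,\Theta\circ\delta_{1/r})\ge f$ weakly in $\R^n$. As $u$ is the increasing limit of the solutions of $-\La v=f$ in large balls with zero boundary values, we conclude that $u\le C\,\Theta\circ\delta_{1/r}$. In particular $u\le C$, and $u\to0$ uniformly in $y$ as $\vr\to\infty$.

Until $Z$ is hit, $u(x_t,y_t)$ is a bounded martingale. It tends to $0$ on the event that $Z$ is never hit. Hence $u\le Ck_0^{-4}$ at the points given by Proposition \ref{outside}, and this is at most $\frac14$ if $k_0$ is large. Both these points and the sets $\Gamma_k$ tend to the origin, and $u$ is continuous near each of them. In view of \eqref{big}, this proves (ii).
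\end{proof}

\section{Failure of the Harnack inequality for $(-\La)^s$ and $\cH^s$}\label{nl}

We show that the function \eqref{u} can be turned into a nonnegative solution of the nonlocal equation by a uniformly small correction.

\begin{proof}[Proof of Theorem \ref{frac}]
We treat $\cH^s$. The proof for $(-\La)^s$ is obtained by deleting the variable $t$ and the function $\phi$ below.

Let $c_0\in[0,\frac14]$ be the essential lower limit of $u$ at the origin. Choose $\chi\in C_0^\infty(\R^n)$, with $0\le\chi\le1$ and $\chi=1$ near the origin, such that $u\ge c_0-\delta$ a.e.\ on its support. Since $a$ is smooth off the origin, $\La\chi$ is bounded with compact support. The function
\[
v=u-(c_0-\delta)_+\chi
\]
is nonnegative, and $v,\La v\in L^2\cap L^\infty$. On every neighbourhood of the origin its essential supremum is at least $\frac12$ and its essential infimum is at most $\delta$.

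Take $\phi\in C_0^\infty(\R)$ with $\phi\ge0$ and $\phi=1$ on $[-1,1]$. Let $\mathcal U=\cH^{-1}|\cH(\chi\phi)|$. This function is bounded, and it satisfies $\mathcal U\ge\chi\phi$ and $\cH^s\mathcal U=\cH^{s-1}|\cH(\chi\phi)|\ge0$. Set
\[
\delta_1=\delta/\|\mathcal U\|_\infty,\qquad V=v\phi+\delta_1\mathcal U,\qquad h=\cH^sV .
\]
Since $V$ and $\cH V$ belong to $L^2\cap L^\infty$, so does $h$, by \eqref{bal}. Let $B\subset\{\chi=1\}$ be a ball centred at the origin, let $\mathcal C=B\times(-1,1)$, and let $E=\cH^{-s}(|h|\one_{\mathcal C})$. By \eqref{ultra} and \eqref{pot},
\[
\|E\|_\infty\le C\|h\|_\infty\int_0^\infty\tau^{s-1}\min\{1,|B|\tau^{-Q/2}\}\,d\tau\le\delta_1
\]
if $B$ is small enough.

We claim that $z=E-\delta_1\mathcal U$ is nonpositive in $\R^{n+1}$. We have $z\le0$ in $\mathcal C$ and $\cH^sz\le0$ outside $\mathcal C$, so $(\cH^sz,z_+)\le0$. On the other hand,
\[
(z-P^{\cH}_\tau z,\,z_+)\ge\|z_+\|_2^2-(P_\tau^{\cH}z_+,z_+)\ge0,
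\]
and by \eqref{ultra} the middle expression tends to $\|z_+\|_2^2$ as $\tau\to\infty$. Formula \eqref{bal} now forces $z_+=0$.

The function $w=V-\cH^{-s}(h\one_{\mathcal C})$ belongs to $H^{2s}$ and satisfies $\cH^sw=0$ in $\mathcal C$. By the claim, $v\phi\le w\le v\phi+2\delta$. Thus $w\ge0$, and \eqref{fail} holds.
\end{proof}

\section{Proof of H\"older continuity in the plane}\label{2d}

From now on $(x,y)\in\R^2$, and the notation of Sections \ref{con} and \ref{nl} is no longer in force. We will reduce Theorem \ref{plane} to an a priori estimate for the equation
\begin{equation}\label{B}
\dv(B\nabla u)=0,\qquad \Lambda^{-1}(\xi_1^2+\la^2\xi_2^2)\le B\xi\cdot\xi\le\Lambda(\xi_1^2+\la^2\xi_2^2),
\end{equation}
where $B$ is symmetric and measurable and $\la=\la(x,y)$. Until the last subsection we assume, only qualitatively, that $\la$ and $1/\la$ are bounded. Solutions are then continuous and satisfy the maximum principle. Unless stated otherwise, constants depend only on $\Lambda$. We write $Du=(u_x,\la u_y)$.

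\subsection{Elementary tools}
Let $\zeta$ be Lipschitz with bounded support. We use the standard inequalities
\begin{equation}\label{cac}
\int\zeta^2|Dv|^2\le C\int v^2|D\zeta|^2,\qquad \int\zeta^2|D\log w|^2\le C\int|D\zeta|^2 .
\end{equation}
The first holds for subsolutions $v\ge0$ with $\zeta v=0$ on the boundary. The second holds for solutions $0<w\le1$ with $\zeta(1-w)=0$ on the boundary.

Let $I,I'$ be intervals, let $\mathcal E=\int_{I\times I'}|Dw|^2$, and suppose that $\la\ge\mu(x)\geq 0$ on $I\times I'$. By the theorem of Fubini and the Cauchy--Schwarz inequality there are $\bar x\in I$ and $\bar y\in I'$ such that
\begin{equation}\label{lines}
\Big(\osc_{\{\bar x\}\times I'}w\Big)^2\le\frac{|I'|\,\mathcal E}{\int_I\mu^2},\qquad \Big(\osc_{I\times\{\bar y\}}w\Big)^2\le\frac{|I|\,\mathcal E}{|I'|}.
\end{equation}
We call these \emph{good lines}.

\begin{lemma}\label{loc}
Let $v\le1$ be a solution in $I\times[y_0-Kh,y_0+Kh]$, with $v\le0$ on the vertical sides. Suppose that $|I|\int_I\la(x,y)^2dx\le h^2$ for all $y$. Then $v(x,y_0)\le C/K$ for $x\in I$.
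\end{lemma}

\begin{proof}
By \eqref{cac} with $\zeta=\zeta(y)$, the energy of $v_+$ in $|y-y_0|<Kh/2$ is at most $Ch/(K|I|)$. So $v_+\le C/K$ on a good horizontal line above $y_0$ and on one below it. Now apply the maximum principle.
\end{proof}

\subsection{A barrier in a strip}
The next result is the key step. It shows that the solution with boundary values $0$ and $1$ behaves like the function $x$, however irregularly $\la$ depends on $x$.

\begin{proposition}\label{strip}
Let $0<\eta\le1$, and suppose that $0<\mu(x)\le\la\le\mu(x)+\eta$ in $(0,1)\times\R$. Put $M(x)=\int_x^1\mu^2$ and assume that $M(0)\le1$. Let $V$ be the bounded solution in the strip which equals $0$ for $x=0$ and $1$ for $x=1$. Suppose that
\[
0\le\alpha\le\tfrac34,\qquad \alpha<\beta\le1,\qquad M(\alpha)\ge\eta,\qquad M(\beta)\le\tfrac12M(\alpha).
\]
Then:
\begin{itemize}
\item[(i)] $V\le C\sqrt\beta$ for $x\le\alpha$;
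\item[(ii)] if $\alpha\ge\frac14$, then $V\ge c$ for $x\ge\beta$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\rho=2^{-1/4}$ and $M_k=\rho^{2k}M(0)$. Define $x_k$ by $M(x_k)=M_k$, and put $d_k=x_{k+1}-x_k$. Let $J$ be the index with $x_J\le\alpha<x_{J+1}$. Then $x_{J+2}\le\beta$. Also $M_k\ge\eta$ for $k\le J$, and so $(J+1)\eta\le C$.

For $j\le J$, let $V_j$ be the bounded solution in $(x_j,1)\times\R$ with boundary values $0$ and $1$. Given $y_0\in\R$ and $W>0$, we denote by $\chi=\chi(y)$ a cut-off function which equals $1$ for $|y-y_0|\le W$, vanishes for $|y-y_0|\ge2W$, and satisfies $0\le\chi\le 1$ and $|\chi'|\le1/W$.

\smallskip
\emph{Step 1: a recursive inequality.} Fix $j\le J$, and for $k\ge j$ set
\[
\Phi_k=\sup_{x\le x_k}V_j,\qquad s_k=\Phi_{k+1}-\Phi_k,\qquad S_k=\sum_{i\ge k}\rho^{i-k}s_i .
\]
We claim that for $j\le k\le J$ and every $K\ge1$,
\begin{equation}\label{rec}
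s_k\le CK(d_k+d_{k+1})+\frac CK(S_k+\eta).
\end{equation}
We may assume that $d=d_k+d_{k+1}\le\frac18$. Let $h=\sqrt{M_kd}$ and $W=Kh$. In the strip $x_k<x<1$ consider the subsolution $v=(V_j-\Phi_k)_+$.

We first make an observation. Suppose that a function $\zeta\geq 0$ and a number $F_0$ satisfy
\begin{equation}\label{lev}
\int_{\{v\le t\}}\zeta^2|Dv|^2\le tF_0\qquad\text{for all }t>0 .
\end{equation}
We have $\la\le\mu+\eta$ and $\eta^2\le\eta M_k$. Also $v\le1$ everywhere, and $v\le\Phi_{i+1}-\Phi_k$ for $x_i\le x\le x_{i+1}$. The Cauchy--Schwarz inequality therefore gives
\begin{align}
\int\zeta|Dv|\,\la|\chi'|&\le C\Big(\frac{F_0}W\Big)^{1/2}\Big(\eta+\sum_{i\ge k}M_i^{1/2}(\Phi_{i+1}-\Phi_k)^{1/2}\Big)\notag\\
&\le C\Big(\frac{F_0M_k}W(S_k+\eta)\Big)^{1/2}.\label{leak}
\end{align}

Now take $\zeta=(1-x)\chi$ and $F=\int\zeta|Dv||D\zeta|$. The test function $\zeta^2\min\{v,t\}$ yields \eqref{lev} with $F_0=CF$. The derivative $\p_x\zeta$ contributes at most $C(FW)^{1/2}$ to $F$. Combining this with \eqref{leak}, we obtain
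\[
F\le CW+C\frac{M_k}W(S_k+\eta).
\]
Suppose that $t=v(x,y_0)>0$ for some $x\le x_{k+1}$. On $[x_k,x_{k+2}]\times[y_0-h,y_0+h]$ we have $\zeta\ge\frac18$, so by \eqref{lev} the energy of $\min\{v,t\}$ there is at most $CtF$. Enclose $(x,y_0)$ in the rectangle bounded by the line $x=x_k$, on which $v=0$, by a good vertical line in $[x_{k+1},x_{k+2}]$, and by two good horizontal lines. By the maximum principle, $\min\{v,t\}$ takes the value $t$ on the boundary of this rectangle. Since $d/h=h/M_k$, \eqref{lines} gives $t^2\le CtFh/M_k$. Thus $t\le CKd+CK^{-1}(S_k+\eta)$, and \eqref{rec} follows because $y_0$ is arbitrary.

\smallskip
\emph{Step 2: upper bounds.} Take $j=0$ and sum \eqref{rec} over $k\le J$. Since $\sum S_k\le C\sum s_k\le C$, we find $\Phi_{J+1}\le CK\beta+C/K$. The choice $K=\beta^{-1/2}$ proves (i).

For general $j$, let $\vartheta=\sqrt\rho$. Multiply \eqref{rec} by $\vartheta^{k-j}$ and sum over $j\le k\le J$. We have $\sum_k\vartheta^{k-j}S_k\le C\sum_k\vartheta^{k-j}s_k$, so this term can be absorbed if $K$ is large. The result is
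\begin{equation}\label{ej}
\sum_{k\ge j}\vartheta^{k-j}s_k\le Ce_j,\qquad e_j\overset{def}=\sum_{k\ge j}\vartheta^{k-j}d_k+\eta+\vartheta^{J-j}.
\end{equation}
Note that $\sum_{j\le J}e_j\le C_0$ for a constant $C_0$. Call an index $j\le J$ \emph{regular} if $e_j\le8C_0d_j$. If $\alpha\ge\frac14$, then $\sum_{j\le J}d_j\ge\frac14$, and so
\begin{equation}\label{reg}
\sum_{j\text{ regular}}d_j\ge\tfrac18 .
\end{equation}

\smallskip
\emph{Step 3: if $j$ is regular, then $V_j\ge cd_j$ on the line $x=x_{j+2}$.} Write
\[
w=V_j,\qquad d=d_j,\qquad h=\sqrt{M_jd},\qquad t_0=w(x_{j+2},y_0),\qquad \theta(x)=(x_{j+1}-x)_+/d .
\]
By \eqref{ej}, the quantities $d_{j+1}$, $d_{j+2}$, $\eta$, $S_j$ and $\Phi_{j+2}$ are all at most $Cd$.

Let $K'$ be large. Apply the second inequality in \eqref{cac} to the product of $1-\theta$ and a cut-off function of $y$. It shows that the energy of $\log w$ in $\{x\ge x_{j+1},\ |y-y_0|\le2K'h\}$ is at most $CK'h/d$. Enclose the segment $\{x=x_{j+2},\ |y-y_0|\le K'h\}$ by good vertical lines in $[x_{j+1},x_{j+2}]$ and $[x_{j+2},x_{j+3}]$, and by two good horizontal lines. By \eqref{lines} and the maximum and minimum principles, $w\le C_{K'}t_0$ on the segment. Since $w\le Cd$ for $x\le x_{j+2}$, Lemma \ref{loc} gives
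\begin{equation}\label{t1}
w\le t_1\overset{def}=C_{K'}t_0+Cd/K'\qquad\text{for }x\le x_{j+2},\ \ |y-y_0|\le K'h/2 .
\end{equation}

We now bound $t_1$ from below by computing a flux. Let $W=Kh$ with $1\le K\le K'/4$, and put
\[
E=\int\chi^2|Dw|^2,\qquad F=\int\chi|Dw|\,\la|\chi'| .
\]
Along each horizontal line $w$ goes from $0$ to $1$, so $E\ge W$. For $0<t\leq 1$, test the equation with $\chi^2(\min\{w/t,1\}-w)$. This yields \eqref{lev} with $k=j$, $v=w$, $\zeta=\chi$ and $F_0=C(E+F)$. By \eqref{leak},
\[
F\le \frac CK(E+F)^{1/2}W^{1/2}\le\frac CK(E+F).
\]
Hence $F\le CE/K$ for large $K$. Next use the test function $\chi^2(1-w-\theta^2)$, which also vanishes on both sides of the strip. Together with \eqref{t1} and the first inequality in \eqref{cac} for $\zeta=\chi\theta$, it gives
\[
E\le CF+C\int\chi^2\theta|\theta'||Dw|\le CF+Ct_1W/d .
\]
Fix $K$ so large that $CF\le E/2$. Since $E\ge W$, we get $t_1\ge cd$ with $c$ independent of $K'$. Choosing $K'$ large, we conclude that $t_0\ge c'd$.

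\smallskip
\emph{Step 4: proof of} (ii). Let $\Psi_k$ be the infimum of $V$ on the line $x=x_k$. By the minimum principle it is also the infimum over $x\ge x_k$, and so it is nondecreasing in $k$. By comparison, $V\ge\Psi_j+(1-\Psi_j)V_j$ for $x\ge x_j$. Step 3 therefore gives $\Psi_{j+2}-\Psi_j\ge c(1-\Psi_{J+2})d_j$ for regular $j$. Summing and using \eqref{reg}, we obtain $2\Psi_{J+2}\ge\frac c8(1-\Psi_{J+2})$. As $x_{J+2}\le\beta$, this proves (ii).
\end{proof}

Proposition \ref{strip} also holds in a strip of width $\varpi\le1$, with $\alpha$ and $\beta$ measured as fractions of the width. To see this, rescale $x$ by $\varpi$ and $y$ by $\sqrt\varpi$, which leaves the function $M$ unchanged.

\subsection{Propagation of positivity}

\begin{lemma}\label{block}
There are $\ve,c,K>0$ with the following property. Suppose that $0<\mu(x)\le\la\le\mu(x)+\eta$ in $[0,1]\times[-K,K]$, where $0<\eta\le1$ and $\int_0^1\mu^2\le1$. Let $u\ge0$ be a solution in this rectangle, with $u\ge1$ for $x=0$. Then there is $l\in[0,\ve]$ such that $u\ge c$ on $[0,l]\times[-1,1]$, and either $l=\ve$ or $\int_l^{1/2}\mu^2\le\eta$.
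\end{lemma}

\begin{proof}
Extend the coefficients periodically in $y$, and write $\mm(x,x')=\int_x^{x'}\mu^2$. Let $\ve\le\frac14$ be small. Let $l\ge0$ be the least number such that
\[
\mm(l,\tfrac12)\le\max\{\eta,\,2\mm(\ve,\tfrac12)\}.
\]
Then $l\le\ve$. If $l>0$, equality holds, and we can apply Proposition \ref{strip}\,(i) in the strip $0<x<\frac12$. It gives $V\le C\sqrt\ve\le\frac14$ for $x\le l$. Lemma \ref{loc} for $1-V-u$ then shows that, if $K$ is large,
\[
u\ge\tfrac12\qquad\text{on }[0,l]\times[-K/2,K/2].
\]
This is trivially true if $l=0$. If $\mm(l,\frac12)\le\eta$ we are done.

Otherwise $\mm(l,\frac12)\le2\mm(\ve,\frac12)$, and so $\mm(l,\ve)\le\frac12\mm(l,\frac12)$. Let $V'$ be the bounded solution in $l<x<1$ which equals $1$ for $x=l$ and $0$ for $x=1$. After a reflection, Proposition \ref{strip}\,(ii) applies, with $\alpha$ and $\beta$ corresponding to $x=\frac12$ and $x=\ve$. It gives $V'\ge c$ for $l\le x\le\ve$. Lemma \ref{loc} for $\frac12V'-u$ now gives $u\ge\frac c2-\frac CK$ on $[l,\ve]\times[-1,1]$. For large $K$ the conclusion holds with $\ve$ in place of $l$.
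\end{proof}

In the rest of this subsection we work in a fixed square. We assume that, for some $L\ge1$ and some integer $P$,
\begin{equation}\label{H}
\la\le L,\qquad|\la(x,y)-\la(x,y')|\le L|y-y'|,\qquad \int_I\la(x,y)^2dx\ge|I|^P\quad\text{if }|I|\le1/L .
\end{equation}
A length is \emph{small} if it is small in terms of $\Lambda$, $L$ and $P$. We keep the constant $K$ of Lemma \ref{block}.

\begin{lemma}\label{prop}
There are $\ve_1,c_1>0$, depending only on $\Lambda$ and $P$, with the following property. Let $R$ be small and let $H^2\ge R\int_{x_0}^{x_0+R}\la(x,y_0)^2dx$. Let $u\ge0$ be a solution in $[x_0,x_0+R]\times[y_0-KH,y_0+KH]$, with $u\ge1$ for $x=x_0$. Then $u(x,y_0)\ge c_1$ for $x_0\le x\le x_0+\ve_1R$.
\end{lemma}

\begin{proof}
We may assume equality in the condition on $H$. Rescale $x$ by $R$ and $y$ by $H$, which replaces $\la$ by $R\la/H$. Lemma \ref{block} applies, with $\mu$ the minimum of $R\la/H$ in $y$ and with $\eta=2KLR$. If $l=\ve$ we are done. Otherwise put $x_0'=x_0+lR$ and $R'=R/4$. Since $\int_l^{1/2}(\mu+\eta)^2\le3\eta$, we have
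\[
(H')^2\overset{def}=R'\int_{x_0'}^{x_0'+R'}\la(x,y_0)^2dx\le2KLR\,H^2 .
\]
In particular $KH'\le H$, and we can repeat the argument with $u/c$, $x_0'$, $R'$ and $H'$. If the second alternative occurs $j$ times in a row, then \eqref{H} gives $(4^{-j}R)^{P+1}\le(2KLR)^j$. For small $R$ this is false when $j=P+2$. So the first alternative occurs within $P+2$ steps.
\end{proof}

\begin{proposition}\label{apriori}
Under \eqref{H}, solutions of \eqref{B} with $|u|\le1$ satisfy an interior H\"older estimate that depends only on $\Lambda$, $L$, $P$ and the distance from the boundary.
\end{proposition}

\begin{proof}
Take the point under consideration as the origin, and put
\[
h(r)^2=r\int_{-r}^r\la(x,0)^2dx,\qquad Q_r=[-r,r]\times[-h(r),h(r)].
\]
Let $K_1=2+2K\lceil2/\ve_1\rceil$ and $T=4K_1^2$. Call a small $r$ a \emph{doubling scale} if $H=h(4r)$ satisfies $H\le T^{P+1}h(r)$. We claim that at such a scale
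\begin{equation}\label{decay}
\osc_{Q_r}u\le(1-c_2)\osc_{Q_{Tr}}u,\qquad c_2=c_2(\Lambda,P)>0 .
\end{equation}

Normalise $u$ so that its range on $Q_{Tr}$ is $[0,1]$. Since $h(Tr)\ge K_1H$, the box $Q_{Tr}$ contains $[-4r,4r]\times[-K_1H,K_1H]$. In this rectangle $|\la(x,y)-\la(x,0)|\le LK_1H$. For small $r$ it follows that
\[
r\int_{-4r}^{4r}\max_{|y|\le K_1H}\la^2\,dx\le H^2,\qquad r\int_{-r}^r\min_{|y|\le K_1H}\la^2\,dx\ge\tfrac14h(r)^2 .
\]
By \eqref{cac}, the energies of $\log u$ and $\log(1-u)$ in $\{|x|\le r,\ |y|\le K_1H/2\}$ are at most $CK_1H/r$. Choosing a good vertical line for the sum of the two energies, we find a segment $\{x=\bar x,\ |y|\le K_1H/2\}$, with $|\bar x|\le r$, on which both functions have oscillation at most $C(\Lambda,P)$. Replacing $u$ by $1-u$ if necessary, we have $u\ge c(\Lambda,P)$ on this segment.

Now apply Lemma \ref{prop} with $R=r$ and all admissible $y_0$. Each application advances the segment by $\ve_1r$ and shortens it by $KH$ at each end. After at most $\lceil2/\ve_1\rceil$ applications to the right, and as many to the left, we obtain $u\ge c_2$ on $Q_r$. This proves \eqref{decay}.

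Fix a small $r_0$ and let $r_j=T^{-j}r_0$. The function $h$ is increasing, and $r^{(P+1)/2}\le h(r)\le1$ for small $r$. If $r_j$ is not a doubling scale, then $h(r_{j-1})>T^{P+1}h(r_j)$. So at most $J/2+C(r_0)$ of the scales $r_1,\dots,r_J$ fail to be doubling. By \eqref{decay} the oscillation of $u$ on $Q_{r_J}$ decays geometrically in $J$. Since $Q_r$ contains the disc of radius $r^{(P+1)/2}$, the proof is complete.
\end{proof}

\subsection{Reduction to the a priori estimate}

\begin{proof}[Proof of Theorem \ref{plane}]
We work near a fixed point $p_0$. By \eqref{sub} and the Sobolev embedding, for some $p>2$ we have
\begin{equation}\label{sob}
\|v\|_{L^p}\le C(\|Xv\|_{L^2}+\|v\|_{L^2})
\end{equation}
for all Lipschitz $v$ supported near $p_0$. Moser's iteration with Euclidean cut-off functions shows that weak solutions are locally bounded. Moreover one of the vector fields, say $X_1$, does not vanish at $p_0$. Otherwise bump functions concentrating at $p_0$ would contradict \eqref{sob}.

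Let $\mathbf e$ be a vector transversal to $X_1(p_0)$. The flow-box map $\Xi(x,y)=\exp(xX_1)(p_0+y\mathbf e)$ is bi-Lipschitz near the origin, see \cite{CB}, and $\p_x\Xi=X_1\circ\Xi$. At almost every point we can write $X_j\circ\Xi=\alpha_j\p_x\Xi+\beta_j\p_y\Xi$, where $\alpha_j$ is bounded and $|\beta_j|\asymp|\det(X_1,X_j)|\circ\Xi$. Hence $\Xi$ transforms \eqref{eq} into an equation of the form \eqref{B}, with the Lipschitz function
\[
\la=\Big(\sum_j\det(X_1,X_j)^2\Big)^{1/2}\circ\Xi .
\]
Inequality \eqref{sob} holds in the new coordinates with $D$ in place of $X$.

Let $I$ be a short interval, and let $h>0$ be small with $h^2\ge|I|\int_I\la(x,y_0)^2dx$. Apply \eqref{sob} to a bump function adapted to $I\times[y_0-h,y_0+h]$. Since $\la$ is Lipschitz, its energy is at most $Ch/|I|$, and we obtain $(|I|h)^{2/p-1}\le C|I|^{-2}$. This bounds $h$ from below by a power of $|I|$. Thus \eqref{H} holds in a small square $\Om$, for suitable $L$ and $P$.

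It remains to remove the assumption that $1/\la$ is bounded. Let $u$ be a weak solution. Choose uniformly bounded Lipschitz functions $\phi_j$ such that $\phi_j\to u$ and $D\phi_j\to Du$ in $L^2(\Om)$. Then choose $\delta_j\downarrow0$ such that $\delta_j\int_\Om|\p_y\phi_j|^2\to0$. Let $B_j=B+\operatorname{diag}(0,\delta_j)$, and let $u_j$ solve $\dv(B_j\nabla u_j)=0$ in $\Om$ with boundary values $\phi_j$. The functions $(\la^2+\delta_j)^{1/2}$ satisfy \eqref{H} uniformly in $j$. By Proposition \ref{apriori}, the $u_j$ satisfy a uniform interior H\"older estimate.

Testing the equations for $u_j$ and $u$ with $w_j=u_j-\phi_j$, we find
\[
\int_\Om B_j\nabla w_j\cdot\nabla w_j\le C\int_\Om|D(\phi_j-u)|^2+C\delta_j\int_\Om|\p_y\phi_j|^2\longrightarrow0 .
\]
In particular $\p_xw_j\to0$ in $L^2(\Om)$, and hence $w_j\to0$ there. Therefore $u_j\to u$ in $L^2(\Om)$, and $u$ has a H\"older continuous representative near $p_0$.
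\end{proof}

\end{document}
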